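\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}

\title[Pesin theory without domination]{Pesin theory without domination:\\ convex sums of measures and the drop of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bochi, Bonatti and Gelfert proved that, on a set with a dominated splitting, a hyperbolic measure of the matching index can be a limit of ergodic measures only if almost all of its ergodic components lie in one intersection class. They also showed that this fails without domination. We determine by how much it can fail.

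Let ergodic measures of a $C^{1+\alpha}$ diffeomorphism converge to an arbitrary invariant measure, and let $\Delta$ be the resulting discontinuity of the sum of the positive Lyapunov exponents. Weight each ergodic component of the limit by the smallest modulus of its exponents. We prove that the components which are not homoclinically related to the sequence have total weight at most $2(1+1/\alpha)\Delta$. The constant is optimal for each $\alpha\in(0,1]$. It does not improve for $C^\infty$ maps, and no such bound holds for $C^1$ maps. We also find the exact minimal cost of approaching a convex sum of two unrelated hyperbolic measures of the same index. In the $C^1$ dominated setting we remove the hyperbolicity and index assumptions on the limit.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the results}

Let $f$ be a diffeomorphism of a closed Riemannian manifold $M$ of dimension $d\ge2$. Its invariant probability measures form a convex weak$*$ compact set $\cM_f$, and each of them is a convex sum of ergodic ones. On a hyperbolic basic set every such sum is also a limit of ergodic measures. In general, the existence of an approximating sequence says something about how the summands are connected.

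An \emph{intersection class} is an equivalence class of hyperbolic periodic orbits for the homoclinic relation. We write $H\preceq H'$ if the unstable manifold of an orbit of $H$ has a transverse intersection with the stable manifold of an orbit of $H'$. By the inclination lemma, this is a partial order.

Bochi, Bonatti and Gelfert \cite{BBG} consider a compact invariant set with a dominated splitting, and a hyperbolic measure $\mu$ on it whose index is that of the splitting. The substantial implication of their main result \cite[Theorem 2]{BBG} is that, if $\mu$ is a limit of ergodic measures \emph{supported on the dominated set}, then almost all ergodic components of $\mu$ have the same intersection class. They give analytic examples without domination where this conclusion is false. This leaves the question: \emph{what does the approximation of a convex sum force when nothing is assumed about splittings, or about the measures?}

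\medskip\noindent\textbf{Standing hypothesis.} We work in one of two settings.
\begin{itemize}
\item[(H)] $f$ is $C^{1+\alpha}$ with $0<\alpha\le1$. The case $\alpha=1$ includes all $C^2$ maps.
\item[(D)] $f$ is $C^1$, $\Lambda$ is a compact invariant set with a nontrivial dominated splitting $E\oplus_{<}F$, $k=\dim F$, and all measures are supported on $\Lambda$.
\end{itemize}

\medskip
Let $\lambda_1(x)\ge\dots\ge\lambda_d(x)$ be the Lyapunov exponents of a regular point $x$. The number of positive ones is its \emph{$u$-index}. A measure is \emph{hyperbolic} if almost no point has a zero exponent; we do not require the index to be constant. With $t^\pm=\max\{\pm t,0\}$, put
\[
\chi(x)=\min_i|\lambda_i(x)|,\qquad L^+(\mu)=\int\sum_{i=1}^d\lambda_i^+\,d\mu .
\]
We say that ergodic measures $\nu_n$ \emph{approach $\mu$ with drop $\Delta$} if
\[
\nu_n\to\mu\qquad\text{and}\qquad L^+(\nu_n)\to L^+(\mu)-\Delta .
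\]
Every convergent sequence of ergodic measures has a subsequence with some drop $\Delta\ge0$. Under the hypotheses of \cite{BBG} the drop is zero, because the Jacobian along $F$ is continuous.

Every hyperbolic ergodic measure $\nu$ (of $u$-index $k$, in setting (D)) has an intersection class $H(\nu)$. There are pairwise disjoint invariant Borel sets $\cR(H)$ such that $\nu(\cR(H))=1$ exactly when $H(\nu)=H$; see Section~\ref{ss:classes}. We put $\cR(\nu)=\cR(H(\nu))$ for these measures, and $\cR(\nu)=\varnothing$ for all other ergodic measures. So $M\setminus\cR(\nu)$ carries the ergodic measures that are not homoclinically related to $\nu$. Our main result is the following.

\begin{theorem}\label{t:main}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism, $0<\alpha\le1$, and let $\mu$ be any invariant probability measure. If ergodic measures $\nu_n$ approach $\mu$ with drop $\Delta$, then
\[
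\limsup_{n\to\infty}\int_{M\setminus\cR(\nu_n)}\chi\,d\mu\;\le\;2\Big(1+\frac1\alpha\Big)\Delta .
\]
\end{theorem}

Neither $\mu$ nor $\nu_n$ is assumed to be hyperbolic. The constant does not depend on the dimension or on the size of $df$. The case $\Delta=0$ gives the form that \cite[Theorem 2]{BBG} takes without domination.

\begin{theorem}\label{t:iff}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism and let $\mu\in\cM_f$ be hyperbolic. Then $\mu$ is approached by ergodic measures with drop zero if, and only if, almost all of its ergodic components have the same intersection class $H$. In that case every such sequence eventually consists of hyperbolic measures of class $H$, and there is one that consists of periodic measures.
\end{theorem}

For a single missing intersection the estimate is more precise.

\begin{theorem}\label{t:pair}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism, $0<\alpha\le1$. Let $H_1\not\preceq H_2$ be intersection classes of saddles with the same $u$-index $l$. If ergodic measures approach $\mu\in\cM_f$ with drop $\Delta$, then
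\[
\Delta\;\ge\;\frac{\alpha}{1+\alpha}\,\min\Big\{\int_{\cR(H_1)}|\lambda_{l+1}|\,d\mu,\ \int_{\cR(H_2)}\lambda_l\,d\mu\Big\}.
\]
\end{theorem}

For example, let $\mu_1,\mu_2$ be hyperbolic ergodic measures of the same index. Let $-a$ be the largest negative exponent of $\mu_1$, and $b$ the smallest positive exponent of $\mu_2$. If $t\mu_1+(1-t)\mu_2$ is approached with a drop smaller than $\frac\alpha{1+\alpha}\min\{ta,(1-t)b\}$, then $H(\mu_1)\preceq H(\mu_2)$.

The same proof works in the $C^1$ setting of \cite{BBG}, for an arbitrary limit measure.

\begin{theorem}\label{t:dom}
In setting {\rm(D)}, if ergodic measures $\nu_n$ converge to $\mu$, then
\[
\limsup_{n\to\infty}\int_{\{\lambda_k>0>\lambda_{k+1}\}\setminus\cR(\nu_n)}\chi\,d\mu\;\le\;\int\big(\lambda_k^-+\lambda_{k+1}^+\big)\,d\mu .
\]
In particular, if $\lambda_k\ge0\ge\lambda_{k+1}$ holds $\mu$-almost everywhere, then almost all hyperbolic ergodic components of $\mu$ have the same intersection class.
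\end{theorem}

The implication from \cite{BBG} quoted above is the case where $\lambda_k>0>\lambda_{k+1}$ almost everywhere. Equality can hold in Theorem~\ref{t:dom} with both sides positive (Remark~\ref{r:dom}). The other constants are optimal too, in every H\"older class and in the smooth class.

\begin{theorem}\label{t:sharp}
In the following statements $f$ is $C^1$ if $\alpha=0$, is $C^{1+\alpha}$ if $0<\alpha<1$, and is $C^\infty$ if $\alpha=1$.
\begin{enumerate}
\item Let $\alpha\in[0,1]$, $a,b>0$ and $t\in(0,1)$. There is a diffeomorphism $f$ of $\mathbb T^2$ with saddle fixed points $p,q$ such that $\lambda_2(p)=-a$, $\lambda_1(q)=b$, $W^u(p)$ has no transverse intersection with $W^s(q)$, and periodic measures approach $t\delta_p+(1-t)\delta_q$ with drop exactly
\[
\frac\alpha{1+\alpha}\min\{ta,(1-t)b\}.
\]
\item Let $\alpha\in(0,1]$ and $0<C<2(1+1/\alpha)$. There are a diffeomorphism $f$ of $S^2\times S^2$ and periodic measures $\nu_n$, approaching a hyperbolic measure $\mu$ with drop $\Delta$, such that $\int_{M\setminus\cR(\nu_n)}\chi\,d\mu=1>C\Delta$ for all $n$.
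\end{enumerate}
\end{theorem}

Item (1) with $\alpha=0$ shows that Theorem~\ref{t:iff} is false for $C^1$ maps. We do not determine the best constant in Theorem~\ref{t:main} when the dimension is restricted to be $2$ or $3$.

Here is the idea of the proof. We lift $\nu_n$ to a Grassmannian bundle, and let $\delta\ge0$ measure how far a plane is from maximizing the volume growth of a large iterate. The mean of $\delta$ is controlled by the drop. This one function bounds both the loss of expansion along the plane and the failure of domination transverse to it (Lemma~\ref{l:linear}). In the graph transform these two effects cost $\delta$ and $\delta/\alpha$, which explains the factor $1+1/\alpha$. The maximal ergodic theorem then bounds the part of $\mu$ near which $\nu_n$ has no large unstable disks. Stable disks give the factor $2$. Theorems~\ref{t:main}--\ref{t:dom} are proved in Section~\ref{s:proofs}, and Theorem~\ref{t:sharp} in Section~\ref{s:examples}.

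\subsection{Motivation and earlier work}

Sigmund \cite{Sig} proved the density of periodic measures on basic sets. Katok \cite{Kat} approximated hyperbolic ergodic measures of $C^{1+\alpha}$ maps by periodic orbits, and Crovisier \cite{Cro} did so in the $C^1$ dominated setting. In setting (H), the sets $\cR(H)$ come from \cite{RRTU}, and the homoclinic relation between measures was developed by Buzzi, Crovisier and Sarig \cite{BCS1}. Convex sums of measures with different indices are studied, for partially hyperbolic systems, in \cite{BZ,BDG}.

The blow-up example of \cite[Section 7]{BBG} suggests the role of the drop. There, periodic orbits with exponents $\pm\log\lambda$ approach a measure with $L^+=\frac32\log\lambda$, carried by two unrelated saddles. Theorem~\ref{t:pair} says that a discontinuity of this order is unavoidable.

Apart from \cite{BBG}, the closest earlier work is the criterion for strong positive recurrence of Buzzi, Crovisier and Sarig \cite{BCS3}. Their argument produces a fixed Pesin block of large $\nu_n$-measure when the drop is zero and $\mu$ has constant index and exponents bounded away from zero. For such $\mu$, Theorem~\ref{t:iff} can be deduced from their work by standard arguments. Related uses of the continuity of exponents appear in \cite{COSY} and \cite{BLT}; the latter paper also derives homoclinic relations for nearby measures. On surfaces, \cite{BCS2} analyses a positive drop through projective lifts, and compares it with the drop of entropy. Our contribution is to compare a positive drop with the homoclinic relation, with the optimal constants, in any dimension and for any limit measure.

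Several ideas in the proof are borrowed. Subtracting $1/\alpha$ times a defect of domination from the expansion rate is the \emph{effective hyperbolicity} of Climenhaga and Pesin \cite{CP}. We use the action on a quotient space in place of a second invariant bundle, as is done on surfaces in \cite{CPu,CLPY}, and so need no control of angles. Measuring Pesin blocks by the maximal ergodic theorem follows \cite{AB,BBG}, and taking limits of measures restricted to blocks follows \cite[Section 4]{BBG}. The surface example is a heteroclinic variant of the tangencies studied by Gavrilov and Shilnikov \cite{GS}.

\section{Preliminaries}

\subsection{Lyapunov exponents and lifts}

For $0\le k\le d$ let $L_k(\mu)=\int(\lambda_1+\dots+\lambda_k)\,d\mu$. By the theorems of Oseledets and Kingman,
\begin{equation}\label{e:kingman}
L_k(\mu)=\lim_{N\to\infty}\frac1N\int\log\|{\wedge^k}df^N\|\,d\mu=\inf_{N\ge1}\frac1N\int\log\|{\wedge^k}df^N\|\,d\mu .
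\end{equation}
Hence $L_k$ is upper semicontinuous. Since $L^+\ge\max_kL_k$, with equality for ergodic measures, drops are nonnegative. We denote by $\sigma_k(A)$ the $k$-th largest singular value of a linear map $A$. Then $\frac1N\log\sigma_k(df^N)\to\lambda_k$ in $L^1(\mu)$. Also,
\begin{equation}\label{e:reverse}
L_{d-k}(\mu,f^{-1})=L_k(\mu,f)-\int\log|\det df|\,d\mu ,
\end{equation}
and the last term is continuous in $\mu$.

Fix $1\le k\le d-1$; in setting (D), $k=\dim F$. In setting (H) let $\hat M$ be the bundle of all pairs $\xi=(x,V)$, where $V\subset T_xM$ is a $k$-plane. In setting (D) let $\hat M=\{(x,F_x):x\in\Lambda\}$. In both cases $\hat M$ is compact, and $df$ induces a homeomorphism $\hat f$ of it. Let $\pi\colon\hat M\to M$ be the projection.

\begin{lemma}\label{l:lift}
Every invariant measure $\nu$ has an $\hat f$-invariant lift $\hat\nu$ such that
\[
\int\log|\det(df^N_x|_V)|\,d\hat\nu(x,V)=NL_k(\nu)\qquad\text{for all }N\ge1 .
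\]
\end{lemma}

\begin{proof}
The Oseledets splitting gives a measurable section $x\mapsto(x,V_x)$ of $\hat M$ along which the volume grows at the rate $\lambda_1+\dots+\lambda_k$ almost everywhere. Push $\nu$ forward by this section, and let $\hat\nu$ be a limit point of the Ces\`aro averages of its images under $\hat f$. The function $\log|\det(df_x|_V)|$ is continuous, so the formula holds for $N=1$. The general case follows by invariance.
\end{proof}

We use the maximal ergodic theorem in the following form. If $T$ preserves a probability measure and $\psi$ is integrable, then the integral of $\psi$ over the set $\{\sup_{j\ge1}\sum_{i=0}^{j-1}\psi\circ T^i>0\}$ is nonnegative.

\subsection{Intersection classes}\label{ss:classes}

A \emph{disk} is a $C^1$ embedding of a closed Euclidean unit ball, which we often identify with its image. Its \emph{center} is the image of $0$. Two disks \emph{cross} if they meet transversally at a point interior to both. This is a $C^1$-open condition.

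A disk $D$ is \emph{unstable} if there are $C,c>0$ with $\|df^{-j}|_{T_zD}\|\le Ce^{-cj}$ for all $z\in D$ and $j\ge0$. In setting (D) we fix continuous, locally invariant plaque families $D^E_x,D^F_x$ over the maximal invariant set $\tilde\Lambda$ of a small compact neighborhood of $\Lambda$ \cite[Theorem 5.5]{HPS}. There we also require of an unstable disk with center $x$ that $f^{-j}(D)\subset D^F_{f^{-j}x}$ for all large $j$. \emph{Stable} disks are the unstable disks of $f^{-1}$.

The next proposition collects the known facts that we need. In setting (D) it refers only to classes and measures of $u$-index $k$.

\begin{proposition}\label{p:classes}
There are pairwise disjoint invariant Borel sets $\cR(H)$, indexed by the countably many intersection classes, with the following properties.
\begin{enumerate}
\item[(a)] Every hyperbolic ergodic measure $\nu$ gives full measure to one of them, denoted by $\cR(H(\nu))$. If $\nu$ is periodic, then $H(\nu)$ is the class of its orbit.
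\item[(b)] Every $x\in\cR(H)$ is regular, has no zero exponent, and has the $u$-index of $H$. It is the center of a stable disk and of an unstable disk, tangent to the Oseledets spaces $E^s_x$ and $E^u_x$.
\item[(c)] Every unstable (stable) disk centered at a point of $\cR(H)$ is a $C^1$ limit of disks contained in unstable (stable) manifolds of points of $H$.
\end{enumerate}
\end{proposition}

Let us indicate the sources. In setting (H), (b) is Pesin's stable manifold theorem \cite{BP}. By Katok's theorem \cite{Kat}, in the form given in \cite[Section 2]{BCS1}, each hyperbolic ergodic measure of saddle type is homoclinically related to a periodic orbit $O$. That is, for almost every $x$, the manifolds $W^s(x)$ and $W^u(x)$ have transverse intersections with $W^u(O)$ and $W^s(O)$ respectively. The Borel partition is built in the same section of \cite{BCS1}. The backward iterates of an unstable disk centered at $x$ shrink exponentially, so they eventually stay in the tempered Pesin charts along the orbit of $x$. The disk therefore lies in an iterate of a local unstable manifold, and (c) follows from the inclination lemma for Pesin manifolds \cite[Section 2]{BCS1}. Hyperbolic ergodic measures of $u$-index $0$ or $d$ are periodic sinks or sources, and for them $\cR(H)=H$.

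In setting (D), the disks in (b) exist almost everywhere by \cite{ABC,AB}. Let $K(H,r)$ be the closure of the set of points of $H\cap\tilde\Lambda$ whose stable and unstable manifolds contain the balls of radius $r$ in their plaques. By \cite[Proposition 1.4]{Cro}, in the form \cite[Corollary 3.6]{BBG}, $\nu$ gives positive measure to some $K(H(\nu),r)$, where $H(\nu)$ is the class defined in \cite{BBG}. Take for $\cR(H)$ the points as in (b) that visit some $K(H,r)$ infinitely often in both time directions. Then (c) follows from the continuity of the plaques. Disjointness follows from \eqref{e:cross} below with $x=y$.

\smallskip
Since crossing is an open condition, (c) gives the following for $y\in\cR(H)$ and $x\in\cR(H')$:
\begin{equation}\label{e:cross}
\begin{gathered}
\text{if an unstable disk centered at $y$ crosses a stable disk centered at $x$,}\\
\text{then $H\preceq H'$.}
\end{gathered}
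\end{equation}
We write $H(x)=H$ for $x\in\cR(H)$. Let $M_k$ be the union of the sets $\cR(H)$ of $u$-index $k$. By (a), (b) and the ergodic decomposition, $M_k$ coincides with $\{\lambda_k>0>\lambda_{k+1}\}$ modulo every invariant measure.

\section{Pesin blocks without a splitting}

\subsection{The volume defect of a plane}

Let $A$ be an isomorphism between Euclidean spaces, and let $V$ be a $k$-plane. Let $A^\perp\colon V^\perp\to(AV)^\perp$ be the restriction of $A$ followed by the orthogonal projection. Put
\[
a(A,V)=\log\|(A|_V)^{-1}\|^{-1},\qquad
\delta(A,V)=\log\frac{\|{\wedge^k}A\|}{|\det(A|_V)|}\ \ge0 .
\]

\begin{lemma}\label{l:linear}
With $a=a(A,V)$ and $\delta=\delta(A,V)$, we have
\[
\sigma_k(A)\le e^{a+\delta}\qquad\text{and}\qquad\|A^\perp\|\le e^{a+\delta}.
\]
\end{lemma}

\begin{proof}
Choose an orthonormal basis $e_1,\dots,e_k$ of $V$ with pairwise orthogonal images and $|Ae_k|=e^a$. The multivector $\omega=Ae_1\wedge\dots\wedge Ae_{k-1}$ has norm
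\[
|\omega|=e^{-a}|\det(A|_V)|=e^{-a-\delta}\|{\wedge^k}A\|.
\]
The first inequality follows from $|\omega|\le\|{\wedge^{k-1}}A\|=\|{\wedge^k}A\|/\sigma_k(A)$. For a unit vector $v\in V^\perp$ we have $\|{\wedge^k}A\|\ge|\omega\wedge Av|\ge|\omega|\,|A^\perp v|$. This gives the second.
\end{proof}

\subsection{Size of unstable disks}

For $\xi=(x,V)\in\hat M$ put $a_N(\xi)=a(df^N_x,V)$ and $\delta_N(\xi)=\delta(df^N_x,V)$. Define
\[
\phi_N=a_N-\frac{\delta_N+3}{\alpha}\quad\text{in setting (H)},\qquad
\phi_N=a_N-1\quad\text{in setting (D)}.
\]
The \emph{unstable block} is the compact set
\[
\hat B_N=\Big\{\xi\in\hat M:\ \sum_{i=1}^j\phi_N(\hat f^{-iN}\xi)\ge0\ \text{ for all }j\ge1\Big\}.
\]

\begin{proposition}\label{p:disks}
For each $N\ge1$ there is a $C^1$-compact family $\mathcal D_N$ of $k$-dimensional unstable disks such that every point of $\pi(\hat B_N)$ is the center of a disk of $\mathcal D_N$.
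\end{proposition}

\begin{proof}
Let $g=f^N$. In setting (D) the statement is known \cite[Theorem 4.7]{AB}, and the argument is short. Let $D_x^F(r)$ be the intrinsic ball of radius $r$ in the plaque. Choose $r$ so small that, for all $x\in\Lambda$, the first $N$ preimages of $D^F_x(r)$ lie in the corresponding plaques, and
\[
\|dg^{-1}|_{T_zD^F_x}\|\le e^{1/2}\|dg^{-1}|_{F_x}\|\qquad\text{for }z\in D^F_x(r).
\]
For $x\in\pi(\hat B_N)$, induction on $j$ shows that $g^{-j}$ contracts the vectors tangent to $D^F_x(r)$ by $e^{-j/2}$, and maps this ball into $D^F_{g^{-j}x}(r)$. Take for $\mathcal D_N$ the plaques at the points of $\pi(\hat B_N)$, restricted to a small fixed radius.

Now consider setting (H).

\smallskip\noindent\emph{Step 1: constants.}
Let $g_x=\exp_{g(x)}^{-1}\circ g\circ\exp_x$. These maps are defined on balls of a uniform radius, and their derivatives $Dg_x$ are uniformly $\alpha$-H\"older. Given $\xi=(x,V)$, write $A=Dg_x(0)$, $V'=AV$, $a=a_N(\xi)$ and $\delta=\delta_N(\xi)$. For small $z\in T_xM$ and a small linear map $T\colon V\to V^\perp$, put
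\[
P(z,T)=\pr_{V'}Dg_x(z)(\id+T),\qquad
\Gamma(z,T)=\pr_{V'^\perp}Dg_x(z)(\id+T)\,P(z,T)^{-1}.
\]
Thus $Dg_x(z)$ sends the graph of $T$ to the graph of $\Gamma(z,T)$. We have $P(0,0)=A|_V$ and $\Gamma(0,0)=0$. The derivative of $\Gamma$ with respect to $T$ at $(0,0)$ is $\dot T\mapsto A^\perp\dot T(A|_V)^{-1}$. By Lemma~\ref{l:linear}, its norm is at most $e^\delta$.

Both $P$ and $\Gamma$ are smooth functions of the pair $(Dg_x(z),T)$, with bounds that are uniform in $\xi$, and $e^\delta\ge1$. So there are $\theta\in(0,1)$ and $K>0$, independent of $\xi$, such that
\begin{gather}
\|P(z,T)-A|_V\|\le\tfrac12e^a,\label{e:P}\\
\|\Gamma(z,T)-\Gamma(z',T')\|\le2e^\delta\|T-T'\|+K|z-z'|^\alpha\label{e:Gamma}
\end{gather}
whenever $|z|,|z'|,\|T\|,\|T'\|\le\theta$. Fix $r_0\in(0,\theta/2]$ with $\theta r_0^{-\alpha}\ge K$.

An \emph{$r$-graph at $\xi$} is the graph of a $C^1$ map $\varphi$ from the closed $r$-ball of $V$ to $V^\perp$ such that $\varphi(0)=0$, $D\varphi(0)=0$, and $D\varphi$ is $\alpha$-H\"older with constant $\theta r^{-\alpha}$. In particular $\|D\varphi\|\le\theta$.

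\smallskip\noindent\emph{Step 2: if $r\le r_0$, the image under $g_x$ of an $r$-graph at $\xi$ contains an $r'$-graph at $\hat f^N\xi$, where $r'=re^{\phi_N(\xi)}$.}
Let $\Psi(u)=\pr_{V'}g_x(u+\varphi(u))$. By \eqref{e:P}, the map $\Psi-A|_V$ is $\frac12e^a$-Lipschitz, and it vanishes at $0$. Hence $\Psi$ is injective, $\Psi^{-1}$ is $2e^{-a}$-Lipschitz, and the image of $\Psi$ contains the ball of radius $\frac12e^ar>r'$. Over the $r'$-ball, the image of the graph of $\varphi$ is therefore the graph of a $C^1$ map $\tilde\varphi$, with
\[
D\tilde\varphi(\Psi(u))=\Gamma\big(u+\varphi(u),D\varphi(u)\big).
\]
In particular $\tilde\varphi(0)=0$ and $D\tilde\varphi(0)=0$. By \eqref{e:Gamma}, the H\"older constant of $D\tilde\varphi$ is at most
\[
(2e^{-a})^\alpha\big(2e^\delta\theta r^{-\alpha}+2K\big)\le8e^{\delta-\alpha a}\theta r^{-\alpha}\le e^{3+\delta-\alpha a}\theta r^{-\alpha}=\theta(r')^{-\alpha}.
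\]

\smallskip\noindent\emph{Step 3: iteration.}
Let $\xi=(x,V)\in\hat B_N$, and put
\[
\xi_j=\hat f^{-jN}\xi,\qquad r_j=r_0\exp\Big(-\sum_{i=1}^j\phi_N(\xi_i)\Big)\le r_0 .
\]
Given $J\ge1$, start with the $r_J$-graph $\varphi=0$ at $\xi_J$ and apply Step 2 $J$ times. This gives an $r_0$-graph at $\xi$. Let $D_J$ be its image under $\exp_x$. Since $a_N\ge\phi_N+3$, we have $\prod_{i=1}^j2e^{-a_N(\xi_i)}\le e^{-j}$. The Lipschitz bounds on the maps $\Psi^{-1}$ then yield
\begin{equation}\label{e:contract}
\|dg^{-j}|_{TD_J}\|\le Ce^{-j}\qquad(0\le j\le J),
\end{equation}
with $C$ independent of $\xi$ and $J$.

Let $\mathcal D_N$ consist of the exponential images of all $r_0$-graphs that satisfy \eqref{e:contract} for every $j\ge0$, parametrized using any orthonormal basis of $V$. This family is compact by the Arzel\`a--Ascoli theorem. Any limit point of $(D_J)_J$ belongs to it and is centered at $x$.
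\end{proof}

\section{Intersection classes of the approximating measures}

In this section the $\nu_n$ are ergodic and converge to $\mu$. In setting (H) we assume that $L_k(\nu_n)\to L_k(\mu)-\Delta_k$, and put $\Theta=(1+1/\alpha)\Delta_k$. In setting (D) we put $\Theta=0$.

\begin{proposition}\label{p:key}
After passing to a subsequence, there are Borel sets $X^u,X^s\subset M_k$ such that
\begin{equation}\label{e:key}
\int_{M_k\setminus X^u}\lambda_k\,d\mu\le\Theta+\int\lambda_k^-\,d\mu,\qquad
\int_{M_k\setminus X^s}|\lambda_{k+1}|\,d\mu\le\Theta+\int\lambda_{k+1}^+\,d\mu,
\end{equation}
and with the following properties.
\begin{enumerate}
\item[(u)] Let $x\in X^u$. For all large $n$ we have $\lambda_k(\nu_n)>0$; if also $\lambda_{k+1}(\nu_n)<0$, then $H(\nu_n)\preceq H(x)$.
\item[(s)] Let $x\in X^s$. For all large $n$ we have $\lambda_{k+1}(\nu_n)<0$; if also $\lambda_k(\nu_n)>0$, then $H(x)\preceq H(\nu_n)$.
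\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{e:reverse}, replacing $(f,k)$ with $(f^{-1},d-k)$ does not change $\Theta$. So it suffices to construct $X^u$. Let $\hat\nu_n$ be the lifts given by Lemma~\ref{l:lift}. Define continuous functions $s_N$ on $\pi(\hat M)$ and $w_N\ge0$ on $\hat M$ by
\begin{align*}
s_N(x)&=\log\sigma_k(df^N_x),& w_N&=\Big(1+\frac1\alpha\Big)\delta_N+\frac3\alpha&&\text{in setting (H)},\\
s_N(x)&=a_N(x,F_x),& w_N&=1&&\text{in setting (D)}.
\end{align*}
In both settings $s_N/N\to\lambda_k$ in $L^1(\mu)$, and
\begin{equation}\label{e:sw}
\phi_N\ge s_N\circ\pi-w_N,\qquad
\lim_{N\to\infty}\ \lim_{n\to\infty}\frac1N\int w_N\,d\hat\nu_n=\Theta .
\end{equation}
This is clear in setting (D). In setting (H) the inequality is the first part of Lemma~\ref{l:linear}. The limit follows from \eqref{e:kingman}, since
\[
\int\delta_N\,d\hat\nu_n=\int\log\|{\wedge^k}df^N\|\,d\nu_n-NL_k(\nu_n).
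\]

\smallskip\noindent\emph{The mass outside the blocks.}
Apply the maximal ergodic theorem to $T=\hat f^{-N}$ and $\psi=-\phi_N\circ T$. It gives $\int_{\hat M\setminus\hat B_N}\phi_N\circ T\,d\hat\nu_n\le0$. Let $m_{N,n}\le\nu_n$ be the projection to $M$ of the restriction of $\hat\nu_n$ to $\hat M\setminus\hat B_N$. By \eqref{e:sw}, the positivity of $w_N$ and the invariance of $\hat\nu_n$,
\begin{equation}\label{e:max}
\int s_N\circ f^{-N}\,dm_{N,n}\le\int w_N\,d\hat\nu_n .
\end{equation}
After a diagonal extraction, $m_{N,n}$ converges as $n\to\infty$, for each $N$. The limit is at most $\mu$, so it equals $\rho_N\mu$ for a Borel function $0\le\rho_N\le1$.

Since $\mu$ and $\lambda_k$ are invariant, $\frac1Ns_N\circ f^{-N}$ also tends to $\lambda_k$ in $L^1(\mu)$. Divide \eqref{e:max} by $N$, let $n\to\infty$, and then let $N\to\infty$. We obtain
\begin{equation}\label{e:rho}
\limsup_{N\to\infty}\int\rho_N\lambda_k\,d\mu\le\Theta .
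\end{equation}
Put
\[
S_N=\supp\big((1-\rho_N)\mu\big),\qquad X^u=M_k\cap\bigcup_{N\ge1}S_N .
\]
For every $N$ we have $\rho_N=1$ almost everywhere on $M_k\setminus X^u$. Therefore
\[
\int_{M_k\setminus X^u}\lambda_k\,d\mu\le\int\rho_N\lambda_k^+\,d\mu\le\int\rho_N\lambda_k\,d\mu+\int\lambda_k^-\,d\mu .
\]
Together with \eqref{e:rho}, this proves the first inequality in \eqref{e:key}.

\smallskip\noindent\emph{Transverse intersections.}
Let $x\in M_k\cap S_N$. Let $Y_n$ be the set of regular points with the same exponents as $\nu_n$. If $\nu_n$ is hyperbolic of $u$-index $k$, we intersect $Y_n$ with $\cR(\nu_n)$. In either case $\nu_n(Y_n)=1$.

The measures $\nu_n-m_{N,n}$ are carried by $Y_n\cap\pi(\hat B_N)$, and they converge to $(1-\rho_N)\mu$. Hence for large $n$ there are points $y_n\in Y_n\cap\pi(\hat B_N)$, with $y_n\to x$. By Proposition~\ref{p:disks}, $y_n$ is the center of a disk $D_n\in\mathcal D_N$. Its tangent space at $y_n$ is a $k$-plane that is exponentially contracted in the past. Thus $\lambda_k(\nu_n)>0$.

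Let $D'$ be a stable disk centered at $x$ and tangent to $E^s_x$. Any limit point $D$ of $(D_n)_n$ is a $k$-dimensional unstable disk centered at $x$. As $x$ is regular, $T_xD\subset E^u_x$. As $x\in M_k$, these spaces are equal. So $D$ crosses $D'$ at $x$. By the compactness of $\mathcal D_N$, the disk $D_n$ crosses $D'$ for all large $n$. Now (u) follows from \eqref{e:cross}.
\end{proof}

\begin{corollary}\label{c:both}
We have
\[
\limsup_{n\to\infty}\int_{M_k\setminus\cR(\nu_n)}\chi\,d\mu\le2\Theta+\int\big(\lambda_k^-+\lambda_{k+1}^+\big)\,d\mu .
\]
\end{corollary}

\begin{proof}
Pass to a subsequence along which the integrals converge to the upper limit, and apply Proposition~\ref{p:key}. Let $X=X^u\cap X^s$. If $x\in X$, then for large $n$ the measure $\nu_n$ is hyperbolic of $u$-index $k$, and $H(x)\preceq H(\nu_n)\preceq H(x)$. So the sequence $H(\nu_n)$ is eventually constant, equal to $H(x)$. In particular $H(x)$ does not depend on $x\in X$, and $X\subset\cR(\nu_n)$ for all large $n$. Since $\chi=\min\{\lambda_k,|\lambda_{k+1}|\}$ on $M_k$, it remains to add the two inequalities \eqref{e:key}.
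\end{proof}

\section{Proofs of Theorems \ref{t:main}--\ref{t:dom}}\label{s:proofs}

Suppose, in setting (H), that $\nu_n$ approaches $\mu$ with drop $\Delta$. Along a subsequence, the number $k\in\{0,\dots,d\}$ of positive exponents of $\nu_n$ is constant. Then $L^+(\nu_n)=L_k(\nu_n)$, so $\Delta_k=L_k(\mu)-\lim L_k(\nu_n)$ exists. It is nonnegative by semicontinuity, and
\begin{equation}\label{e:split}
\Delta=\Delta_k+\int e_k\,d\mu,\qquad\text{where}\quad e_k=\sum_{i\le k}\lambda_i^-+\sum_{i>k}\lambda_i^+ .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $\mu$ gives positive mass to a hyperbolic sink or source, then $\nu_n$ eventually gives positive mass to its open basin. By ergodicity $\nu_n$ is then the measure on this orbit, and so is $\mu$; the left-hand side vanishes. We may thus assume that $\mu$ gives no mass to sinks or sources. It suffices to treat subsequences along which $k$ is constant.

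At a regular point that is not hyperbolic of $u$-index $k$ we have $\chi\le e_k$. Indeed, either $\chi=0$, or the modulus of some exponent occurs in the sum $e_k$. If $k\in\{0,d\}$, this already gives $\int\chi\,d\mu\le\Delta$. Otherwise we use Corollary~\ref{c:both} and the inequality $\lambda_k^-+\lambda_{k+1}^+\le e_k$ to get
\[
\limsup_{n\to\infty}\int_{M\setminus\cR(\nu_n)}\chi\,d\mu\le2\Big(1+\frac1\alpha\Big)\Delta_k+2\int e_k\,d\mu\le2\Big(1+\frac1\alpha\Big)\Delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iff}]
Suppose that $\nu_n$ approaches $\mu$ with drop zero. Since $\chi>0$ almost everywhere, Theorem~\ref{t:main} gives $\mu(\cR(\nu_n))\to1$. At most one set $\cR(H)$ has measure greater than $1/2$. So for large $n$ the measures $\nu_n$ are hyperbolic with one and the same class $H$, and $\mu(\cR(H))=1$.

Conversely, suppose that $\mu(\cR(H))=1$. Let $Z\subset\cM_f\times\RR$ be the closure of the set of pairs $(\nu,L^+(\nu))$, where $\nu$ ranges over the periodic measures of $H$. We must show that $(\mu,L^+(\mu))\in Z$.

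The compact set $Z$ is convex. Indeed, two orbits of $H$ lie in a common basic set, all of whose periodic orbits belong to $H$. Periodic measures are dense among the invariant measures of this set \cite{Sig}, and on these measures $L^+$ is the integral of a continuous function.

Next, let $\nu$ be hyperbolic and ergodic with $H(\nu)=H$. If $\nu$ is not periodic, Katok's approximation theorem, in the form \cite[Theorem 3.3]{ACW}, gives horseshoes whose invariant measures and Lyapunov exponents are arbitrarily close to $\nu$ and to its exponents. So periodic measures approach $\nu$ with drop zero. By the first part of the proof they eventually belong to $H$. Hence $(\nu,L^+(\nu))\in Z$.

By the ergodic decomposition, $(\mu,L^+(\mu))$ is a barycenter of such pairs. It therefore belongs to $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pair}]
Call the two integrals in the statement $I_1$ and $I_2$, and take $k$ as in \eqref{e:split}. If $k>l$, then $e_k\ge\lambda_{l+1}^-$ and $\Delta\ge I_1$. If $k<l$, then $e_k\ge\lambda_l^+$ and $\Delta\ge I_2$.

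Let $k=l$, and suppose that $I_1$ and $I_2$ both exceed $(1+1/\alpha)\Delta$. By \eqref{e:split}, both right-hand sides in \eqref{e:key} are at most $(1+1/\alpha)\Delta$. Hence $X^s$ meets $\cR(H_1)$ and $X^u$ meets $\cR(H_2)$. By (s) and (u), for large $n$ the measure $\nu_n$ is hyperbolic of $u$-index $k$, and $H_1\preceq H(\nu_n)\preceq H_2$. This contradicts $H_1\not\preceq H_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dom}]
The inequality is Corollary~\ref{c:both} with $\Theta=0$. If $\lambda_k\ge0\ge\lambda_{k+1}$ almost everywhere, then $M_k$ carries the hyperbolic part of $\mu$, and $\mu(M_k\setminus\cR(\nu_n))\to0$. As in the proof of Theorem~\ref{t:iff}, if $\mu(M_k)>0$ then a single set $\cR(H)$ has full measure in $M_k$.
\end{proof}

\begin{remark}\label{r:dom}
Take a skew product over a planar horseshoe with two symbols, with one-dimensional fibers. Let the fiber maps near $0$ be $x\mapsto e^{a}x$ over the symbol $0$, and $x\mapsto e^{-a}x$ over the symbol $1$. For small $a>0$, the zero section has a dominated splitting in which $F$ is the sum of the fiber direction and the unstable direction of the horseshoe. The periodic measures with itinerary $0^n1^{n+1}$ have $u$-index $1$, and they converge to the mean of the Dirac measures at the two fixed points. Both sides of the inequality in Theorem~\ref{t:dom} then equal $a/2$.
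\end{remark}

\section{Examples: optimality of the constants}\label{s:examples}

\subsection{A model cycle}

Let $\KK=\RR$ or $\CC$, identified with $\RR^k$ for $k=1$ or $2$. Put $\epsilon=1$ if $k=1$, and $\epsilon=-1$ if $k=2$. Let $S=\KK\cup\{\infty\}$, and let $M=S\times S$ with coordinates $(z,y)$.

Fix a contraction $A$ and an expansion $B$ of $\RR^k$, both diagonal with positive entries. Fix $y_*\in\KK\setminus\{0\}$ and a small ball $U$ centered at $y_*$. We take $U$ disjoint from $\{0\}$, from $A^jU$ and from $B^{-j}U$, for all $j\ge1$.

Multiply the diagonal linear vector fields that generate $A$ and $B$ by a compactly supported function equal to $1$ on a large ball. Let $\Phi_0$ and $\Phi_\infty$ be the time-one maps. They are diffeomorphisms of $S$ that coincide with $A$ and $B$ on $\{|y|\le2|y_*|\}$. Using these flows, and rotations if $k=2$, choose a smooth family $(\Phi_z)_{z\in S}$ of orientation-preserving diffeomorphisms of $S$ fixing $0$ and $\infty$, with
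\[
\Phi_z=\Phi_0\ \text{ if }|z|\le\tfrac14,\qquad
\Phi_z=\epsilon\,\id\ \text{ if }\tfrac12\le|z|\le2,\qquad
\Phi_z=\Phi_\infty\ \text{ if }|z|\ge4 .
\]
Fix a smooth compactly supported function $\beta\colon\KK\to[0,1]$ equal to $1$ near $0$. Let $G\colon\KK\to\KK$ be a $C^1$ map with compact support in $\{|\eta|<\frac12\}$. If $\sup|G|$ is small, then $\beta=1$ near $G(\KK)$, and
\[
f_1(z,y)=\big(8z,\ \Phi_z(y)+\beta(y)\,G(z-1)\big)
\]
is a diffeomorphism of $M$ with the same regularity as $G$.

Finally, choose a smooth diffeomorphism $h$, supported in $S\times U$, such that
\[
h(z,y)=(y-y_*,\ y_*+1/z)\qquad\text{near }(\infty,y_*).
\]
It exists by the disk theorem \cite[Chapter 8]{Hir}, because this germ preserves orientation and $S\times U$ is connected. Put $f=h\circ f_1$.

The points $p=(0,0)$ and $q=(\infty,0)$ are saddles of $u$-index $k$, with derivatives $(8\,\id,A)$ and $(\frac18\id,B)$. Both $W^u_{\rm loc}(p)$ and $W^s_{\rm loc}(q)$ lie in $S\times\{0\}$. For $\mu_t=t\delta_p+(1-t)\delta_q$ we have
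\begin{equation}\label{e:Lmu}
L^+(\mu_t)=tk\log8+(1-t)\log\det B .
\end{equation}

For large $m,n$ and $|\eta|<\frac12$, consider the points
\[
y'=y_*+8^{-m}(1+\eta),\qquad y''=y_*+8^{-n-1}(1+\eta)^{-1}
\]
of $U$. Suppose that $\eta$ solves
\begin{equation}\label{e:periodic}
G(\eta)=B^{-n}y'-\epsilon A^my''.
\end{equation}
Then the points
\[
\big(8^{j-m}(1+\eta),A^jy''\big)\ \ (0\le j\le m),\qquad
\big(8^{j+1}(1+\eta),B^{j-n}y'\big)\ \ (0\le j<n)
\]
form, in this order, a periodic orbit of period $m+n+1$. The map $h$ acts only in the last step. Let $\nu$ be the measure on this orbit. It tends to $\mu_t$ when $m,n\to\infty$ with $m/(m+n)\to t$.

At the point $(1+\eta,A^my'')$, the derivative of $f^{m+n+1}$ is
\[
J=\begin{pmatrix}P&Q\\R&0\end{pmatrix},\qquad
\begin{aligned}
P&=8^mB^nDG(\eta),\qquad Q=\epsilon\,8^mB^n,\\
R&=-8^{-n-1}A^m(1+\eta)^{-2},
\end{aligned}
\]
where $(1+\eta)^{-2}$ acts by multiplication in $\KK$. The spectral radius of $\wedge^kJ$ is at least $\frac16|\tr\wedge^kJ|$. Hence
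\begin{equation}\label{e:trace}
(m+n+1)L^+(\nu)\ge\log\frac{|\tr\wedge^kJ|}6,\qquad
\tr\wedge^kJ=\begin{cases}P&\text{if }k=1,\\ \det P-\tr(QR)&\text{if }k=2.\end{cases}
\end{equation}

\subsection{A one-sided tangency on the torus}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(1)]
We may assume that $(1-t)b\le ta$. For the other case, take the inverse of the example with parameters $(b,a,1-t)$, and exchange the names of the saddles. Inversion does not change the drop, since it changes $L^+$ by the integral of $\log|\det df|$.

Take $\KK=\RR$, $A=e^{-a}$, $B=e^b$ and $y_*=1$. Choose $G\ge0$, smooth away from $0$, and equal on a small interval $[-\eta_0,\eta_0]$ to
\[
|\eta|^{1+\alpha}\quad\text{if }\alpha>0,\qquad\frac{|\eta|}{\log(1/|\eta|)}\quad\text{if }\alpha=0 .
\]
Then $f$ has the stated regularity.

Since $G\ge0$, the annulus $S\times[0,\infty]$ is mapped into itself. It therefore contains $W^u(p)$. Its boundary contains $W^s_{\rm loc}(q)$. A transverse intersection of $W^u(p)$ and $W^s(q)$ would have an iterate in $W^s_{\rm loc}(q)$, and there $W^u(p)$ would leave the annulus. So there is no such intersection.

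Let $m=\lceil nt/(1-t)+\sqrt n\,\rceil$. Then $m/(m+n)\to t$ and $am-bn\to+\infty$. So the right-hand side of \eqref{e:periodic} is $e^{-bn}(1+o(1))$, uniformly in $\eta$. For large $n$, the intermediate value theorem gives a solution $\eta_n\in(0,\eta_0)$, and $G(\eta_n)=e^{-bn}(1+o(1))$. We claim that
\[
\log G'(\eta_n)\ge-\frac\alpha{1+\alpha}\,bn-o(n).
\]
For $\alpha>0$ this follows from $G'=(1+\alpha)G^{\alpha/(1+\alpha)}$ on $(0,\eta_0)$. For $\alpha=0$ we have $\eta_n\ge G(\eta_n)$, so $G'(\eta_n)\ge1/\log(1/\eta_n)\ge1/(bn+1)$.

By \eqref{e:Lmu} and \eqref{e:trace}, the corresponding periodic measures $\nu_n\to\mu_t$ satisfy
\[
\limsup_{n\to\infty}\big(L^+(\mu_t)-L^+(\nu_n)\big)\le\frac\alpha{1+\alpha}(1-t)b .
\]
The reverse inequality for the lower limit follows from Theorem~\ref{t:pair} if $\alpha>0$, and from semicontinuity if $\alpha=0$.
\end{proof}

\subsection{A cycle with two trivial classes}

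To reach the constant of Theorem~\ref{t:main}, one near-tangency must separate the periodic orbit from both saddles. A two-dimensional fiber leaves room for this.

\begin{proof}[Proof of Theorem~\ref{t:sharp}(2)]
Fix $\gamma\in(1,2)$ with $C\gamma<2(1+1/\alpha)$, and fix $c\in(2^{1-\gamma},1)$. Take $\KK=\CC$, write $y=(u,v)$ in real coordinates, and put
\[
B(u,v)=(eu,e^\gamma v),\quad A=B^{-1},\quad y_*=(1,1),\quad
\Omega=\{u>0,\ v>cu^\gamma\}.
\]
The open set $\Omega$ contains $y_*$, and we take $U\subset\Omega$. It is a union of orbits of the linear flow, so it is invariant under $\Phi_0$ and $\Phi_\infty$. Note that $\chi(p)=\chi(q)=1$.

\smallskip\noindent\emph{Step 1: if $G(\CC)\cap\Omega=\varnothing$, the classes of $p$ and $q$ are $\{p\}$ and $\{q\}$.}
Follow the forward orbit of a point of $W^u_{\rm loc}(p)\setminus\{p\}$. Its $y$-coordinate remains $0$ unless the orbit visits $\{|z-1|<\frac12\}$. After such a visit, $y\in G(\CC)$ and $|z|>4$. From then on $y$ is moved by $\Phi_\infty$, so it stays outside $\Omega$. Thus $h$ never acts, and $z\to\infty$. So $p$ has no homoclinic point.

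Likewise, follow the backward orbit of a point of $W^s_{\rm loc}(q)\setminus\{q\}$. Its $y$-coordinate remains $0$ unless the orbit visits $\{|z-1|<\frac12\}$. At that visit $-y+\beta(y)G(z-1)=0$, that is, $y=G(z-1)\notin\Omega$. At all earlier times $|z|<\frac14$, and $y$ stays outside $\Omega$. Thus $z\to0$, and $q$ has no homoclinic point.

\smallskip\noindent\emph{Step 2: the map $G$.}
Let $\ell$ be the affine function tangent to the convex function $c(u^+)^\gamma$ at $u=2$. Put $\ell_n(u)=e^{-\gamma n}\ell(e^nu)$. Then $\ell_n(u)\le c(u^+)^\gamma$ for all $u$, and the coefficients of $\ell_n$ tend to $0$. Since $\ell(2)=c2^\gamma>2$, there is a closed disk $W$ centered at $2y_*=(2,2)$ on which $\ell(u)-v>0$.

The smooth function $\psi(s)=e^{-1/s^2}\sin(1/s)$ has simple zeros at $s_i=1/(i\pi)$, $i\ge1$. Choose smooth functions $\beta_i\colon\RR\to[0,1]$ with disjoint compact supports in $(0,1)$, such that $\beta_i=1$ near $s_i$. If the integers $n_i$ grow fast enough, then
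\[
\varphi(s)=\sum_{i\ge1}\beta_i(s)\,\ell_{n_i}(\psi(s))
\]
converges in $C^\infty$. It satisfies $\varphi(0)=0$ and $\varphi\le c(\psi^+)^\gamma$.

Choose smooth functions $\zeta_1,\zeta_2\colon\CC\to[0,1]$ supported near $0$, with $\zeta_2=1$ near $0$ and $\zeta_1=1$ on $\supp\zeta_2$. For $\eta=(s,\tau)$ put
\[
G(\eta)=\Big(\zeta_1(\eta)\,\psi(s),\ \ \zeta_2(\eta)\big(\varphi(s)-|\tau|^{1+\alpha}\big)\Big).
\]
This map has the required regularity, and $\sup|G|$ is small if the supports are small. Where $\zeta_2=0$, its second coordinate vanishes. Elsewhere its value $(u,v)$ satisfies $v\le c(u^+)^\gamma$. Hence $G(\CC)\cap\Omega=\varnothing$.

\smallskip\noindent\emph{Step 3: the periodic orbits.}
Let $i$ be large, and let $m=n=n_i$ be large depending on $i$. Denote by $\psi_i^{-1}$ the local inverse of $\psi$ that sends $0$ to $s_i$. For $w=(u,v)\in W$ put
\[
\eta(w)=\Big(\psi_i^{-1}(e^{-n}u),\ \big(e^{-\gamma n}(\ell(u)-v)\big)^{1/(1+\alpha)}\Big).
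\]
Near these points $\beta_i=\zeta_1=\zeta_2=1$, so $G(\eta(w))=B^{-n}w$. Recall that $\epsilon=-1$ and $A=B^{-1}$. For $\eta=\eta(w)$, equation \eqref{e:periodic} therefore reads
\[
w=2y_*+8^{-n}(1+\eta(w))+8^{-n-1}(1+\eta(w))^{-1}.
\]
The right-hand side is a continuous map of $W$ into itself. Brouwer's theorem gives a solution $w_i$. At $\eta(w_i)=(s,\tau)$ we have
\[
|\det DG|=(1+\alpha)|\psi'(s)|\,\tau^\alpha\ge c_i\exp\Big(-\frac{\gamma\alpha}{1+\alpha}\,n_i\Big),
\]
where $c_i>0$ does not depend on $n_i$. All conditions imposed on $n_i$ so far are lower bounds. So we may also require that $(\log c_i)/n_i\to0$.

The resulting periodic measures $\nu_i$ converge to $\mu=\mu_{1/2}$. The matrices $QR=\frac18(1+\eta)^{-2}$ are bounded, while $|\det P|=8^{2n}e^{(1+\gamma)n}|\det DG|\to\infty$. By \eqref{e:Lmu} and \eqref{e:trace}, a subsequence of $(\nu_i)$ approaches $\mu$ with drop
\[
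\Delta\le\frac{\gamma\alpha}{2(1+\alpha)}<\frac1C .
\]
By Step 1, the set $\cR(\nu_i)$ contains neither $p$ nor $q$. Hence $\int_{M\setminus\cR(\nu_i)}\chi\,d\mu=1>C\Delta$.
\end{proof}

\end{document}
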